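\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{theorem}{section} \numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\psum}{\sideset{}{'}\sum}

\begin{document}
\title[Sharp constants for truncated theta series]{On the sharp constants in the approximate functional equation of the theta function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hardy and Littlewood showed that truncated theta series satisfy the modular transformation law up to a controlled error. Coutsias and Kazarinoff refined this to an inequality which contains the reciprocity law for Gauss sums, and placed its constant between $1$ and $3.14$. Here we show that the best constant is $\pi\sin\frac{\pi}{8}=1.2022\ldots$. We also find the best constant in the formula of Hardy and Littlewood itself, both for sharp cutoffs and for sums with halved end terms. The proofs express the error through Mordell integrals whose kernels are positive mixtures of Gaussians. This confines the integrals to sectors of opening $\frac{\pi}{4}$. As an application we improve the explicit bound for incomplete Gauss sums.
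\end{abstract}

\section{Introduction and Statement of Results}

For $\omega>0$ and $\theta\in\R$, let
\[
f(x):=e^{\pi i\omega x^2+2\pi i\theta x},\qquad
\widehat f(x):=\gamma\, e^{-\frac{\pi i(x-\theta)^2}{\omega}},\qquad
\gamma:=\frac{e^{\frac{\pi i}{4}}}{\sqrt{\omega}}.
\]
The function $\widehat f$ is the Fourier transform of $f$. Summing both functions over $\Z$ leads, formally, to the transformation law of Jacobi's theta function on the boundary of the upper half-plane. Both series diverge there, but Hardy and Littlewood \cite{HL} discovered that the law survives truncation. For $0<\omega\le1$ and real $a\le b$, one has
\begin{equation}\label{HLformula}
\sum_{a<k\le b}f(k)=\sum_{\omega a+\theta<j\le\omega b+\theta}\widehat f(j)+O\left(\omega^{-\frac12}\right)
\end{equation}
with an absolute implied constant. This \textit{approximate functional equation} replaces a quadratic Weyl sum by a shorter one, and iterating it links the size of the sum to the continued fraction of $\omega$. It underlies the asymptotic expansions of Fiedler, Jurkat, and K\"orner \cite{FJK} and the renormalization of curlicues by Berry and Goldberg \cite{BG}. Mordell \cite{Mo1} proved it by contour integration, and Wilton \cite{Wi} gave a version with an explicit constant.

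The error becomes smaller if the end terms are halved. For integers $M\le N$, write
\[
\psum_{k=M}^{N}a_k:=\sum_{k=M}^{N-1}\frac{a_k+a_{k+1}}{2},\qquad
\psum_{k=N}^{M}a_k:=-\psum_{k=M}^{N}a_k,
\]
and define
\[
E(M,N;m,n):=\psum_{k=M}^{N}f(k)-\psum_{j=m}^{n}\widehat f(j).
\]
If $\theta=0$, then we abbreviate
\[
E(N,n):=E(0,N;0,n)=\psum_{k=0}^{N}e^{\pi i\omega k^2}-\frac{e^{\frac{\pi i}{4}}}{\sqrt\omega}\psum_{j=0}^{n}e^{-\frac{\pi ij^2}{\omega}}.
\]
The reciprocity law for Gauss sums says that $E(N,n)=0$ for $\omega=\frac nN$. Coutsias and Kazarinoff \cite{CK} turned this identity into a Diophantine inequality. They proved that if $0<\omega<1$ and $N$ is the integer nearest to $\frac n\omega$, then
\begin{equation}\label{CKformula}
|E(N,n)|\le C\left|N-\frac n\omega\right|,\qquad\text{where } 1<C<3.14.
\end{equation}

Exact expressions for the error in terms of special functions are known; see Fedotov and Klopp \cite{FK} and Kuznetsov \cite{Ku}. To our knowledge, however, the best constants in \eqref{HLformula} and \eqref{CKformula} have not been determined. We find them here, beginning with \eqref{CKformula}.

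\begin{theorem}\label{thm1}
Let $0<\omega\le1$ and $N,n\in\Z$, and set $t:=\left|N-\frac n\omega\right|$. Then
\begin{equation}\label{main1}
|E(N,n)|\le\pi\sin\left(\frac\pi8\right)t.
\end{equation}
If $t<\frac12$, then we have more precisely
\begin{equation}\label{main2}
|E(N,n)|\le\tan(\pi t)\sin\left(\frac{\pi\left(1-4t^2\right)}{8}\right).
\end{equation}
The bound \eqref{main2} is best possible for every $t\in\left(0,\frac12\right)$, and the best constant in \eqref{CKformula} is
\[
C=\pi\sin\frac\pi8=\frac{\pi}{2}\sqrt{2-\sqrt2}=1.2022\ldots.
\]
\end{theorem}

\noindent\textit{Two remarks.}

\noindent 1) In \eqref{main1} no relation between $N$ and $n$ is required. Negative values of $\omega$, which are also allowed in \cite{CK}, are covered by complex conjugation.

\noindent 2) For arbitrary $\theta$, the proof gives
\[
|E(M,N;m,n)|\le\pi\sin\left(\frac\pi8\right)\left(\left|M-\frac{m-\theta}{\omega}\right|+\left|N-\frac{n-\theta}{\omega}\right|\right).
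\]

\medskip
Theorem \ref{thm1} is most useful when the length of the dual sum is given. If instead the original sum is given, then one chooses $n$ nearest to $\omega N+\theta$. The best constant is now a radius of the Cornu spiral. Define
\[
F(x):=\int_0^xe^{\pi iu^2}\,du,\qquad K:=\max_{x\ge0}|F(x)|=0.671\ldots.
\]

\begin{theorem}\label{thm2}
Let $\omega>0$ and $\theta\in\R$. If the integers $M,N,m,n$ satisfy $|\omega M+\theta-m|\le\frac12$ and $|\omega N+\theta-n|\le\frac12$, then
\[
|E(M,N;m,n)|\le\frac{2K}{\sqrt\omega}.
\]
If $\theta=0$ and $|\omega N-n|\le\frac12$, then $|E(N,n)|\le\frac{K}{\sqrt\omega}$. Both constants are best possible.
\end{theorem}

We next return to the sharp cutoffs in \eqref{HLformula}. Here we obtain the optimal dependence on $\omega$ as well.

\begin{theorem}\label{thm3}
For $\omega>0$, $\theta\in\R$, and real $a\le b$, we have
\[
\left|\sum_{a<k\le b}f(k)-\sum_{\omega a+\theta<j\le\omega b+\theta}\widehat f(j)\right|\le|1+\gamma|=\sqrt{1+\sqrt{\frac2\omega}+\frac1\omega}.
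\]
This bound is best possible whenever $\omega$ is a quotient of two odd integers. In particular, the best implied constant in \eqref{HLformula} is $2\cos\frac\pi8=1.8477\ldots$.
\end{theorem}

\begin{remark}
Quotients of odd integers are dense, so $|1+\gamma|$ cannot be replaced by any smaller continuous function of $\omega$.
\end{remark}

Iterating Theorem \ref{thm3} gives explicit bounds for the incomplete Gauss sums
\[
G(q,a;N):=\sum_{k=1}^{N}e^{\frac{2\pi iak^2}{q}},\qquad \gcd(a,q)=1.
\]
The case $a=1$ was analyzed in detail by Lehmer \cite{Le}. For general $a$, the best explicit bound that we know of is Korolev's $3.9071\sqrt q$ \cite{Ko}.

\begin{corollary}\label{cor}
Let $q$ be a positive integer.
\begin{enumerate}
\item If $\gcd(p,q)=1$, $\theta\in\R$, and $I$ is a set of at most $q$ consecutive integers, then
\[
\left|\sum_{k\in I}e^{\frac{\pi ipk^2}{q}+2\pi i\theta k}\right|\le4.7\sqrt q.
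\]
\item For $1\le N\le q$, we have $|G(q,a;N)|<3.35\sqrt q$.
\end{enumerate}
\end{corollary}

\noindent
Unlike the constants in the three theorems, those in Corollary \ref{cor} are not claimed to be optimal.

In Section \ref{SecTrans} we express all of the above errors through one Mordell integral, depending on an auxiliary variable $\xi$. This part is classical in substance. The difficulty is that the integral oscillates, so taking absolute values inside it does not give sharp bounds. In Section \ref{SecMix} we control its argument instead. In Section \ref{Sec1} we deduce that the error increases with $\omega$ when $t<\frac12$ is fixed. This reduces Theorem \ref{thm1} to $\omega=1$, where the integral is elementary and $C$ is the modulus of its derivative at $\xi=0$. Sections \ref{Sec2} and \ref{Sec3} contain the proofs of Theorems \ref{thm2} and \ref{thm3}, and Section \ref{Sec4} treats incomplete Gauss sums.

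\section{A transformation law for truncated theta series}\label{SecTrans}

Let $\mathcal L$ be the line $e^{\frac{\pi i}{4}}\R$, oriented upwards, and define
\begin{equation}\label{defH}
H(\xi)=H_\omega(\xi):=\frac12\int_{\mathcal L}e^{\pi i\omega u^2}\sin(2\pi\xi u)\cot(\pi u)\,du.
\end{equation}
The integrand is regular at $u=0$ and has Gaussian decay, so $H$ is an odd entire function. Since the cotangent is odd, we also have
\begin{equation}\label{PV}
H(\xi)=\frac1{2i}\,\mathrm{PV}\!\int_{\mathcal L}e^{\pi i\omega u^2+2\pi i\xi u}\cot(\pi u)\,du.
\end{equation}
We use the evaluation
\begin{equation}\label{gauss}
\int_{\mathcal L}e^{\pi i\omega u^2}\cos(2\pi\xi u)\,du=\gamma\, e^{-\frac{\pi i\xi^2}{\omega}}.
\end{equation}
The following difference equations, and the evaluation which follows from them, are forms of results of Mordell \cite{Mo2}.

\begin{lemma}\label{lemdiff}
We have
\begin{align}
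H(\xi+1)-H(\xi)&=\frac\gamma2\left(e^{-\frac{\pi i\xi^2}{\omega}}+e^{-\frac{\pi i(\xi+1)^2}{\omega}}\right),\label{shift1}\\
e^{\pi i\omega+2\pi i\xi}\left(H(\xi+\omega)-\frac12\right)&=H(\xi)+\frac12.\label{shift2}
\end{align}
Moreover
\begin{equation}\label{H1}
H_1(\xi)=\frac i2\tan(\pi\xi)\left(1-e^{\pi i\left(\frac14-\xi^2\right)}\right).
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{shift1} follows from \eqref{gauss} and the identity
\[
\big(\sin(2\pi(\xi+1)u)-\sin(2\pi\xi u)\big)\cot(\pi u)=\cos(2\pi(\xi+1)u)+\cos(2\pi\xi u).
\]
Next let $g(u):=e^{\pi i\omega u^2+2\pi i\xi u}$. Translating the variable in \eqref{PV} by $1$ gives
\[
g(1)H(\xi+\omega)=\frac1{2i}\,\mathrm{PV}\!\int_{\mathcal L+1}g(u)\cot(\pi u)\,du.
\]
We move the path back to $\mathcal L$. The poles at $0$ and $1$ each contribute half of their residues, and thus
\[
g(1)H(\xi+\omega)=H(\xi)+\frac{1+g(1)}2.
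\]
This is \eqref{shift2}. For $\omega=1$, eliminating $H_1(\xi+1)$ from \eqref{shift1} and \eqref{shift2} yields
\[
\left(1+e^{-2\pi i\xi}\right)H_1(\xi)=\frac12\left(1-e^{-2\pi i\xi}\right)\left(1-e^{\frac{\pi i}{4}-\pi i\xi^2}\right),
\]
which is \eqref{H1}.
\end{proof}

We now obtain the exact transformation law. Equivalent formulas can be found in \cite{FK,Ku}.

\begin{proposition}\label{proptrans}
For all integers $M,N,m,n$, we have
\[
E(M,N;m,n)=f(N)H(\omega N+\theta-n)-f(M)H(\omega M+\theta-m).
\]
In particular $|E(N,n)|=|H(\omega N-n)|$.
\end{proposition}

\begin{proof}
Set $\xi:=\omega N+\theta-n$ and $Q(N,n):=f(N)H(\xi)$. Since $N$ and $n$ are integers,
\begin{equation}\label{phases}
f(N+1)=f(N)e^{\pi i\omega+2\pi i\xi},\qquad \widehat f(n)=f(N)\,\gamma\, e^{-\frac{\pi i\xi^2}{\omega}}.
\end{equation}
Hence \eqref{shift2} and \eqref{shift1} become
\begin{align*}
Q(N+1,n)-Q(N,n)&=\tfrac12\big(f(N)+f(N+1)\big),\\
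Q(N,n+1)-Q(N,n)&=-\tfrac12\big(\widehat f(n)+\widehat f(n+1)\big).
\end{align*}
Telescoping gives the first claim. The second follows since $H(0)=0$.
\end{proof}

We need two representations of $H$ by integrals over the real line. For $0<\xi<1$ and $0<t<1$, define
\begin{align*}
Z(\xi)&:=i\int_0^\infty e^{-\pi i\omega s^2}\,\frac{\sinh(\pi(1-2\xi)s)}{\sinh(\pi s)}\,ds,\\
Y(t)&:=\int_\R e^{-\pi i\omega s^2}\kappa_t(s)\,ds,\qquad\text{where }\
\kappa_t(s):=\frac{\sin(2\pi t)}{\cosh(2\pi s)-\cos(2\pi t)}.
\end{align*}
Note that $Z(1-\xi)=-Z(\xi)$ and $Y(1-t)=-Y(t)$. The kernel $\kappa_t$ does not change sign, and its integral is elementary. We obtain
\begin{equation}\label{mass}
\int_\R\kappa_t(s)\,ds=1-2t,\qquad |Y(t)|\le|1-2t|.
\end{equation}

\begin{lemma}\label{lemrep}
For $0<\xi<1$ and $0<t<1$, we have
\begin{align}
H(\xi)&=\frac\gamma2e^{-\frac{\pi i\xi^2}{\omega}}-Z(\xi),\label{rep1}\\
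H(\omega t)&=\frac12-\frac12e^{-\pi i\omega t^2}Y(t).\label{rep2}
\end{align}
\end{lemma}

\begin{proof}
We insert
\[
\sin(2\pi\xi u)\cot(\pi u)=\cos(2\pi\xi u)-\frac{\sin(\pi(1-2\xi)u)}{\sin(\pi u)}
\]
into \eqref{defH} and use \eqref{gauss} for the first term. In the two sectors of opening $\frac\pi4$ between $\mathcal L$ and the imaginary axis, we have $|e^{\pi i\omega u^2}|\le1$, and the quotient of sines is holomorphic and decays exponentially. We may therefore rotate the path in the second term to $u=is$, which gives \eqref{rep1}.

For \eqref{rep2}, we complete the square in \eqref{PV} and then shift the path:
\begin{align*}
H(\omega t)&=\frac{e^{-\pi i\omega t^2}}{2i}\,\mathrm{PV}\!\int_{\mathcal L+t}e^{\pi i\omega v^2}\cot(\pi(v-t))\,dv\\
&=\frac12+\frac{e^{-\pi i\omega t^2}}{2i}\int_{\mathcal L}e^{\pi i\omega v^2}\cot(\pi(v-t))\,dv.
\end{align*}
The summand $\frac12$ comes from half of the residue at $v=t$, and no other pole is met. In the last integral we replace the cotangent by its even part
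\[
\frac{\sin(2\pi t)}{\cos(2\pi t)-\cos(2\pi v)}.
\]
Rotating the path to $v=is$ as before completes the proof.
\end{proof}

\section{Some results on mixtures of Gaussians}\label{SecMix}

Let $\mathcal G$ be the set of functions on $[0,\infty)$ of the form
\[
\phi(s)=\int_{[0,\infty)}e^{-\lambda s^2}\,d\rho(\lambda),
\]
where $\rho$ is a finite nonnegative measure. By Bernstein's theorem \cite[Chapter IV]{Wid}, we have $\phi\in\mathcal G$ if and only if $u\mapsto\phi(\sqrt u)$ is continuous on $[0,\infty)$ and completely monotone on $(0,\infty)$. The set $\mathcal G$ is a convex cone which is closed under products and locally uniform limits. For $c\ge0$, it contains $(1+cs^2)^{-1}$ and $e^{-cs}$.

Our kernels belong to $\mathcal G$. For the quotient of hyperbolic sines this is familiar from the theory of Brownian exit times (see \cite{BPY} for such Laplace transforms). For us it is essential that $\kappa_t$ stays in $\mathcal G$ after multiplication by $s^2+t^2$.

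\begin{lemma}\label{lemkernels}
The following functions lie in $\mathcal G$:
\begin{enumerate}
\item $\dfrac{\sinh(\pi\alpha s)}{\sinh(\pi s)}$ for $0\le\alpha\le1$,
\item $\kappa_t(s)$ and $\left(s^2+t^2\right)\kappa_t(s)$ for $0<t\le\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
Euler's product for the sine gives
\[
\frac{\sinh(\pi\alpha s)}{\sinh(\pi s)}=\alpha\prod_{\ell=1}^\infty\left(\alpha^2+\frac{1-\alpha^2}{1+s^2/\ell^2}\right),
\]
and every factor lies in $\mathcal G$. Since $\cosh(2\pi s)-\cos(2\pi t)=2|\sin(\pi(t+is))|^2$, it also gives
\[
\kappa_t(s)=\cot(\pi t)\prod_{\ell\in\Z}\left(1+\frac{s^2}{(\ell+t)^2}\right)^{-1}.
\]
Here $\cot(\pi t)\ge0$, and multiplying by $s^2+t^2$ replaces the factor with $\ell=0$ by $t^2$.
\end{proof}

Define the sector
\[
\mathcal S:=\left\{re^{i\alpha}:\ r\ge0,\ -\frac\pi4\le\alpha\le0\right\}.
\]

\begin{lemma}\label{lemsector}
If $\phi\in\mathcal G$ is integrable and $\omega>0$, then
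\[
\int_0^\infty e^{-\pi i\omega s^2}\phi(s)\,ds
\]
lies in $\mathcal S$ and has modulus at most $\frac{\phi(0)}{2\sqrt\omega}$.
\end{lemma}

\begin{proof}
Since $\phi$ is integrable, $\rho$ has no atom at $0$ and Fubini's theorem applies. The integral thus equals
\[
\frac{\sqrt\pi}{2}\int_{(0,\infty)}\frac{d\rho(\lambda)}{\sqrt{\lambda+\pi i\omega}}.
\]
The integrand lies in the closed convex cone $\mathcal S$ and has modulus at most $(\pi\omega)^{-\frac12}$. The total mass of $\rho$ is $\phi(0)$.
\end{proof}

Combining the two lemmas, we find for $0<\xi\le\frac12$ and $0<t\le\frac12$ that
\begin{equation}\label{sectors}
Z(\xi)\in i\mathcal S,\qquad|Z(\xi)|\le\frac{|\gamma|}2,\qquad Y(t)\in\mathcal S.
\end{equation}

\section{Proof of Theorem \ref{thm1}}\label{Sec1}

By Proposition \ref{proptrans}, and since $H$ is odd, we have $|E(N,n)|=|H_\omega(\omega t)|$. We first show that $\omega=1$ is the worst case.

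\begin{lemma}\label{lemmono}
For fixed $t\in\left(0,\frac12\right)$, the function $\omega\mapsto|H_\omega(\omega t)|$ is continuous and nondecreasing on $(0,1]$.
\end{lemma}

\begin{proof}
By \eqref{rep2},
\[
h(\omega):=H_\omega(\omega t)=\frac12-\int_0^\infty e^{-\pi i\omega\left(s^2+t^2\right)}\kappa_t(s)\,ds.
\]
The right-hand side is continuously differentiable for $\omega\ge0$, and by \eqref{mass} it takes the value $t$ at $\omega=0$. Its derivative is
\[
h'(\omega)=\pi i\,e^{-\pi i\omega t^2}\int_0^\infty e^{-\pi i\omega s^2}\left(s^2+t^2\right)\kappa_t(s)\,ds.
\]
By Lemmas \ref{lemkernels} and \ref{lemsector}, the integral lies in $\mathcal S$. For $0<\omega\le1$ we have $0<\pi\omega t^2<\frac\pi4$, so $h'(\omega)$ lies in the closed first quadrant. Hence $\re h$ and $\im h$ are nondecreasing on $[0,1]$. Both are nonnegative at $\omega=0$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lemtrig}
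For $0<t<\frac12$, we have
\[
\tan(\pi t)\sin\left(\frac{\pi\left(1-4t^2\right)}8\right)<\pi\sin\left(\frac\pi8\right)t.
\]
\end{lemma}

\begin{proof}
Let $y:=1-4t^2$. The products for the sine and the cosine give
\[
\frac{y\tan(\pi t)}{\pi t}=\prod_{\ell=1}^\infty\frac{1-t^2/\ell^2}{1-t^2/\left(\ell+\frac12\right)^2}\le\frac{1-t^2}{1-\frac49t^2}\le e^{-\frac59t^2},
\]
since all factors lie in $(0,1)$. Using $1-y^2\le8t^2$, we also obtain
\[
\frac{\sin\left(\frac{\pi y}8\right)}{y\sin\left(\frac\pi8\right)}=\prod_{\ell=1}^\infty\left(1+\frac{1-y^2}{64\ell^2-1}\right)\le\exp\left(\frac{8t^2}{63}\sum_{\ell=1}^\infty\frac1{\ell^2}\right)\le e^{\frac{16}{63}t^2}.
\]
As $\frac{16}{63}<\frac59$, multiplying these inequalities proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The case $t=0$ is clear. For $0<t<\frac12$, Lemma \ref{lemmono} and \eqref{H1} give
\[
|H_\omega(\omega t)|\le|H_1(t)|=\tan(\pi t)\sin\left(\frac{\pi\left(1-4t^2\right)}8\right).
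\]
This is \eqref{main2}, and by Lemma \ref{lemtrig} it implies \eqref{main1} in this range.

For $\frac12\le t<1$, we conclude from \eqref{rep2} and \eqref{mass} that
\[
|H(\omega t)|\le\frac12+\frac{2t-1}2=t.
\]
Moreover \eqref{shift2} shows that $|H(\omega(t+1))|\le|H(\omega t)|+1$ for all real $t$. Since $\pi\sin\frac\pi8>1$, induction on $\lfloor t\rfloor$ gives \eqref{main1} for all $t\ge0$.

To prove optimality, fix $t\in\left(0,\frac12\right)$ and choose $n=N>0$ and $\omega=\frac N{N+t}<1$. Then $\frac n\omega=N+t$, so $N$ is the integer nearest to $\frac n\omega$. As $N\to\infty$, we have $\omega\to1$, and hence
\[
|E(N,N)|=|H_\omega(\omega t)|\longrightarrow|H_1(t)|.
\]
Thus \eqref{main2} cannot be improved. Finally $|H_1(t)|/t\to\pi\sin\frac\pi8$ as $t\to0$, so no smaller constant is admissible in \eqref{CKformula}.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{Sec2}

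The only numerical fact that we need is
\begin{equation}\label{Klower}
K>\frac23.
\end{equation}
It follows from the values of the Fresnel integrals at $1.2$ \cite[Table 7.7]{AS}, namely
\[
\sqrt2\,F\left(\frac{1.2}{\sqrt2}\right)=0.715\ldots+i\cdot0.623\ldots.
\]
Since $|F(x)|\to\frac12$ as $x\to\infty$, this also shows that the maximum defining $K$ is attained.

\begin{proposition}\label{propK}
If $\omega>0$ and $-\frac12\le\xi\le\frac12$, then $\sqrt\omega\,|H(\xi)|\le K$.
\end{proposition}

\begin{proof}
Since $H$ is odd, we may assume that $0<\xi\le\frac12$. Set
\[
x:=\frac\xi{\sqrt\omega},\qquad c:=\frac12e^{\frac{\pi i}4-\pi ix^2},\qquad z:=\sqrt\omega\,Z(\xi).
\]
By \eqref{rep1}, we have $\sqrt\omega\,H(\xi)=c-z$. We compare this with $F(x)$. Rotating the path to $u=x+i\sqrt\omega s$ gives
\[
T:=e^{-\pi ix^2}\int_x^\infty e^{\pi iu^2}\,du=i\sqrt\omega\int_0^\infty e^{-\pi i\omega s^2-2\pi\xi s}\,ds.
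\]
Therefore
\[
|F(x)|=|c-T|,\qquad|T|\le\frac1{2\pi x}.
\]
The identity
\[
e^{-2\pi\xi s}-\frac{\sinh(\pi(1-2\xi)s)}{\sinh(\pi s)}=e^{-\pi s}\,\frac{\sinh(2\pi\xi s)}{\sinh(\pi s)}
\]
shows that
\[
r:=T-z=i\sqrt\omega\int_0^\infty e^{-\pi i\omega s^2}e^{-\pi s}\,\frac{\sinh(2\pi\xi s)}{\sinh(\pi s)}\,ds.
\]
By Lemmas \ref{lemkernels} and \ref{lemsector}, both $r$ and $z$ lie in $i\mathcal S$. In particular $\re(\overline rz)\ge0$, and thus $|z|\le|r+z|=|T|$. Write $r=|r|e^{i\left(\frac\pi4+\beta\right)}$ with $0\le\beta\le\frac\pi4$. Then
\begin{equation}\label{compare}
\begin{split}
|c-z|^2-|F(x)|^2&=2\re\big(\overline r(c-z)\big)-|r|^2\\
&\le|r|\cos\left(\pi x^2+\beta\right)-|r|^2.
\end{split}
\end{equation}
We now distinguish three ranges of $X:=x^2$.

If $X\ge1$, then by \eqref{Klower}
\[
|c-z|\le\frac12+|T|\le\frac12+\frac1{2\pi}<\frac23<K.
\]

If $\frac12\le X\le1$, then the cosine in \eqref{compare} is not positive, and so $|c-z|\le|F(x)|\le K$.

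Finally assume that $X\le\frac12$. Then $\cos(\pi X+\beta)\le\cos(\pi X)$, and maximizing the right-hand side of \eqref{compare} over $|r|$ gives
\[
|c-z|^2\le|F(x)|^2+\frac14\cos^2(\pi X).
\]
The product for the cosine shows that $0\le\cos(\pi y)\le1-4y^2$ for $|y|\le\frac12$. Hence
\[
|F(x)|^2=X\int_0^1\!\!\int_0^1\cos\left(\pi X\left(u^2-v^2\right)\right)du\,dv\le X-\frac{32}{45}X^3.
\]
Using $4X^4\le2X^3$ and then $X^3\le\frac12X^2$, we conclude that
\begin{align*}
|c-z|^2&\le\frac14+X-2X^2-\frac{32}{45}X^3+4X^4\\
&\le\frac14+X-\frac{61}{45}X^2\le\frac14+\frac{45}{244}<\frac49<K^2.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Both inequalities follow from Propositions \ref{proptrans} and \ref{propK}. To see that they are sharp, choose $x_0>0$ with $|F(x_0)|=K$. Let $\theta=0$ and $N=\lfloor x_0/\sqrt\omega\rfloor$. For small $\omega$ we have $\omega N\le\frac12$, so we may take $n=0$. As $\omega\to0$, the Riemann sum
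\[
\sqrt\omega\,E(N,0)=\sqrt\omega\psum_{k=0}^{N}e^{\pi i\omega k^2}
\]
tends to $F(x_0)$. Moreover $E(-N,N;0,0)=2E(N,0)$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{Sec3}

Denote the difference of the two sums in Theorem \ref{thm3} by $\Delta$, and let
\[
M:=\lfloor a\rfloor,\qquad N:=\lfloor b\rfloor,\qquad m:=\lfloor\omega a+\theta\rfloor,\qquad n:=\lfloor\omega b+\theta\rfloor.
\]
Then
\[
\Delta=E(M,N;m,n)+\frac{f(N)-f(M)}2-\frac{\widehat f(n)-\widehat f(m)}2.
\]
By Proposition \ref{proptrans} and \eqref{phases}, this becomes
\begin{equation}\label{Delta}
\Delta=f(N)J(\omega N+\theta-n)-f(M)J(\omega M+\theta-m),
\end{equation}
where
\[
J(\xi):=H(\xi)+\frac12-\frac\gamma2e^{-\frac{\pi i\xi^2}\omega}.
\]
In terms of fractional parts, we have $\omega N+\theta-n=\{\omega b+\theta\}-\omega\{b\}$. Thus this number lies in $(-\omega,1)$, and the same holds for $\omega M+\theta-m$. The inequality in Theorem \ref{thm3} is therefore a consequence of the following lemma.

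\begin{lemma}
For $-\omega<\xi<1$, we have $|J(\xi)|\le\frac12|1+\gamma|$.
\end{lemma}

\begin{proof}
Note that $|1+\gamma|^2=1+\sqrt2|\gamma|+|\gamma|^2$. First let $0<\xi<1$. Then $J(\xi)=\frac12-Z(\xi)$ by \eqref{rep1}. By \eqref{sectors} and the relation $Z(1-\xi)=-Z(\xi)$, one of the numbers $\pm Z(\xi)$ lies in $i\mathcal S$, and $|Z(\xi)|\le\frac{|\gamma|}2$. Thus $|\re Z(\xi)|\le\frac{|\gamma|}{2\sqrt2}$, and
\[
4|J(\xi)|^2=1-4\re Z(\xi)+4|Z(\xi)|^2\le1+\sqrt2|\gamma|+|\gamma|^2.
\]

Next let $\xi=-\omega t$ with $0<t<1$. Since $H$ is odd, \eqref{rep2} gives
\[
J(\xi)=\frac12e^{-\pi i\omega t^2}\big(Y(t)-\gamma\big).
\]
One of the numbers $\pm Y(t)$ lies in $\mathcal S$, and $|Y(t)|\le1$. Every nonzero element of $\mathcal S$ forms an angle between $\frac\pi4$ and $\frac\pi2$ with $\gamma$. Hence $|\re(\overline\gamma\,Y(t))|\le\frac{|\gamma|}{\sqrt2}$, and again
\[
4|J(\xi)|^2\le1+\sqrt2|\gamma|+|\gamma|^2.
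\]
The case $\xi=0$ follows by continuity.
\end{proof}

It remains to prove optimality. Let $\omega=\frac pq$ with odd positive integers $p$ and $q$, and choose $a=0$, $b=q$, and $-1<\theta<0$. Then both arguments of $J$ in \eqref{Delta} equal $1+\theta$. From \eqref{shift1} we obtain $J(1)=\frac12(1+\gamma)$. As $\theta\to0$, we have $f(q)\to e^{\pi ipq}=-1$, while $f(0)=1$. Thus $\Delta\to-(1+\gamma)$.

Finally, the function
\begin{equation}\label{defmu}
\mu(\omega):=\sqrt\omega\,|1+\gamma|=\sqrt{1+\sqrt{2\omega}+\omega}
\end{equation}
is increasing, and $\mu(1)=\sqrt{2+\sqrt2}=2\cos\frac\pi8$. Since the bound is sharp for $\omega=1$, this is the best constant in \eqref{HLformula}. \qed

\section{Proof of Corollary \ref{cor}}\label{Sec4}

Let $B(q)\sqrt q$ be the supremum of the absolute values of the sums in part (1), taken over all admissible $p$, $\theta$, and $I$. Trivially $B(q)\le\sqrt q$, which proves (1) for $q\le3$. For the remaining values of $q$ we show slightly more.

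\begin{lemma}\label{lemB}
For $q\ge4$, we have $B(q)\le4.7-\frac{5.4}{\sqrt q}$.
\end{lemma}

\begin{proof}
For $4\le q\le7$, the claim follows from the trivial bound. We proceed by induction and assume that $q\ge8$.

Replacing $p$ by $p+q$ has the same effect as replacing $\theta$ by $\theta+\frac12$, and complex conjugation changes the sign of $p$. We may thus assume that $1\le p\le\frac q2$. We apply Theorem \ref{thm3} with $\omega=\frac pq$ and $b-a\le q$. The dual sum has at most $p$ terms. Up to a factor of modulus $\sqrt{q/p}$, it is a sum of the same type with denominator $p$. With $\mu$ as in \eqref{defmu}, the absolute value of the original sum, divided by $\sqrt q$, is therefore at most
\begin{equation}\label{rec}
B(p)+\frac{\mu(p/q)}{\sqrt p}.
\end{equation}

If $p\le3$, then $\mu(p/q)\le\mu\left(\frac38\right)<1.5$, and \eqref{rec} is at most
\[
\sqrt p+\frac{1.5}{\sqrt p}<2.6<4.7-\frac{5.4}{\sqrt8}\le4.7-\frac{5.4}{\sqrt q}.
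\]
If $p\ge4$, then we use the induction hypothesis and
\[
\mu\left(\frac pq\right)\le\mu\left(\frac12\right)=\sqrt{\frac52}<5.4\left(1-\frac1{\sqrt2}\right).
\]
This shows that \eqref{rec} is at most
\[
4.7-\frac{5.4}{\sqrt{2p}}\le4.7-\frac{5.4}{\sqrt q}.\qedhere
\]
\end{proof}

We now turn to part (2). Write $\frac{2a}q=\frac pd$ in lowest terms, so that $d=q$ for odd $q$ and $d=\frac q2$ for even $q$. If $d\le3$, then $q\le6$ and the trivial bound suffices. Assume that $d\ge4$, and let
\[
f(k)=e^{\frac{\pi ipk^2}{d}},\qquad P(N):=\psum_{k=0}^{N}f(k),\qquad\varepsilon:=(-1)^{pd}.
\]
Then $f(d\pm k)=\varepsilon f(k)$, and consequently
\[
P(N+d)=P(d)+\varepsilon P(N).
\]
If $\varepsilon=1$, then $P(d)$ is a complete Gauss sum of modulus $\sqrt d$. If $\varepsilon=-1$, then the substitution $k\mapsto d-k$ shows that $P(d)=0$.

Write $N=jd+N'$ with integers $0\le j\le\frac qd$ and $|N'|\le\frac d2$. Since $f$ is even, we have
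\[
2|P(N')|=\left|\sum_{-|N'|<k\le|N'|}f(k)\right|,
\]
and this sum has at most $d$ terms. As $G(q,a;N)=P(N)+\frac12(f(N)-1)$, Lemma \ref{lemB} yields
\[
|G(q,a;N)|\le j\sqrt d+\frac{4.7\sqrt d-5.4}2+1<(j+2.35)\sqrt d.
\]
For odd $q$, the right-hand side is at most $3.35\sqrt q$. For even $q$, it is at most $4.35\sqrt{q/2}<3.1\sqrt q$. \qed

\end{document}
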